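\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{set}[prop]{Setup}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

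\title[Mehta-Ramanathan theorem along positive currents]{Mehta-Ramanathan theorem and Bogomolov-Gieseker inequality along positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Mehta-Ramanathan theorem for normal compact Kähler spaces, in which complete intersection curves are replaced by intersections of closed positive currents with bounded potentials. We also construct Harder-Narasimhan filtrations and approximate Hermite-Einstein metrics along any closed positive current of bidimension $(1,1)$, and we derive a Bogomolov-Gieseker inequality for foliated currents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The restriction theorem}

Let $X$ be a normal projective variety with an ample divisor $H$. By the theorems of Mehta-Ramanathan and Flenner \cite{MR82,MR84,Fle84}, a torsion-free sheaf on $X$ is $H$-(semi)stable if and only if its restriction to a general complete intersection curve of large degree is (semi)stable. Restriction theorems of this kind reduce the Bogomolov-Gieseker inequality to the case of surfaces. A compact Kähler space may contain neither curves nor divisors, so the orbifold version of that inequality had to be proved there by other means. This was done by Guenancia-P\u{a}un for log terminal threefolds \cite{GP24}, and later in any dimension \cite{Ou25,GP26}.

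In this article we show that a restriction theorem does hold on every normal compact Kähler space, once hyperplane sections are replaced by closed positive currents.

Let $\theta$ be a closed positive current of bidimension $(1,1)$ on a compact complex manifold, and let $(E,h_0)$ be a Hermitian holomorphic bundle of rank $r$ with curvature $\Theta_0$. A \emph{$\theta$-subbundle} is a measurable family $F$ of subspaces of $E$, defined almost everywhere for the trace measure of $\theta$, whose orthogonal projection $P$ has finite energy and is holomorphic in the directions of $\theta$, cf.\ Definition~\ref{def sub}. Its degree is
\[\deg_\theta F:=\int\big(\tr(P\Theta_0)-i\tr(\partial P\wedge\dbar P)\big)\wedge\theta .\]
We say that $E$ is \emph{semistable along $\theta$} if
\[\deg_\theta F\le \frac1r\int \rk(F)\,\tr\Theta_0\wedge\theta\]
for every $F$, and \emph{stable along $\theta$} if the inequality is strict for $F\ne0,E$. These are the usual notions when $\theta$ is a smooth connected curve. For a torsion-free sheaf on a normal space, we apply the definitions on a resolution where the sheaf becomes locally free modulo torsion, cf.\ \textsection\ref{geo}.

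Our main result is the following.

\begin{bigthm}\label{thmA}
Let $X$ be a normal compact Kähler variety of dimension $n\ge2$ and let $\cF$ be a torsion-free coherent sheaf on $X$. Let $T_1,\dots,T_{n-1}$ be closed positive $(1,1)$-currents with bounded potentials whose classes are Kähler, and set $\theta:=T_1\wedge\dots\wedge T_{n-1}$. Then every $\theta$-subbundle of $\cF$ is the restriction of a unique saturated coherent subsheaf $\cG\subset\cF$. Conversely, every such $\cG$ restricts to a $\theta$-subbundle, and
\[\deg_\theta\cG=2\pi\, c_1(\cG)\cdot[T_1]\cdots[T_{n-1}].\]
In particular, $\cF$ is (semi)stable with respect to $[T_1]\cdots[T_{n-1}]$ if and only if it is (semi)stable along $\theta$.
\end{bigthm}

There is no genericity or largeness assumption. The current $\theta$ can be singular with respect to Lebesgue measure and its support can be nowhere dense. For instance, on $\mathbb P^n$ each $T_i$ can be $dd^c\log\max_j|z_j|$, or the Green current of any holomorphic endomorphism of degree at least two. For a trivial bundle, the theorem says that a map to $\mathbb P^N$ which has finite energy and is holomorphic along $\theta$ extends meromorphically to $X$. Some condition on the potentials is needed, because $T_{\mathbb P^2}$ is stable while its restriction to a line is unstable.

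\medskip
\noindent$\bullet$ {\bf Comparison with earlier work.}

$\circ$ When $X$ is smooth and the $T_i$ are Kähler forms, Theorem~\ref{thmA} is the regularity theorem for weakly holomorphic subbundles of Uhlenbeck-Yau \cite{UY86}, which we use in the proof.

$\circ$ Hermite-Einstein metrics with respect to singular Kähler metrics are studied in \cite{BS94,GP24,GP26,Jin26}, among others. In those works the metric is nondegenerate on a dense open set. Here there may be no open set on which the Laplacian of $\theta$ is elliptic.

$\circ$ Theorem~\ref{thmA} does not contain the classical restriction theorem, since a hypersurface has unbounded potentials. In the projective case one should think of $\theta$ as an average of complete intersection curves. To our knowledge the statement is new in that case as well.

\medskip
\noindent$\bullet$ {\bf A few words about the proof of Theorem~\ref{thmA}.}
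A $\theta$-subbundle gives a ray of metrics $h_0e^{-RP}$ along which Donaldson's functional is $O(R)$. We regularize the $T_i$ and then replace them by fixed smooth forms, one at a time. Before each replacement we run the heat flow until the mean curvature has $L^2$ norm at most $A$. This moves the metric by $O(R/A)$ only. At that point the pointwise inequality behind Bogomolov-Gieseker bounds the total variation of the second Chern form. Since the potentials are bounded, the replacement changes the functional by $O(A^2)$. After $n-1$ steps the situation is elliptic, and Simpson's limiting argument \cite{Sim88} produces a coherent filtration. A uniform Poincaré inequality, which starts from the Green function estimates of \cite{GPSS22}, shows that our subbundle is a step of this filtration.

The formula for the change of the functional is a variant of the one used by Donaldson to restrict it to a hypersurface \cite{Don85,Don87}.

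\subsection{Hermite-Einstein metrics and the Bogomolov-Gieseker inequality}

The next result shows that semistability along a current has the expected meaning in terms of metrics. Admissible metrics are defined in \textsection\ref{sec don}, and invariant functions in \textsection\ref{sec sub}. In the setting of Theorem~\ref{thmA} the invariant functions are the constants.

\begin{bigthm}\label{thmB}
Let $(X,\om)$ be a compact Hermitian manifold, let $\theta$ be any closed positive current of bidimension $(1,1)$ and set $\mu:=\om\wedge\theta$. For every holomorphic vector bundle $E$ of rank $r$ there are unique bounded invariant functions $\lambda_1\ge\dots\ge\lambda_r$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item Every $\theta$-subbundle satisfies $\deg_\theta F\le\int(\lambda_1+\dots+\lambda_{\rk F})\,d\mu$.
\item There is a decreasing filtration by $\theta$-subbundles $(F_c)_{c\in\mathbb R}$ of rank $\#\{i:\lambda_i>c\}$, for which equality holds in $(i)$.
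\end{enumerate}
Moreover, there are admissible metrics $h_\ep$ whose mean curvatures have eigenvalues converging to $\lambda_1,\dots,\lambda_r$ in $L^2(\mu)$, and
\[\inf_{h\ \mathrm{admissible}}\int|K_h|_h^2\,d\mu=\int\sum_i\lambda_i^2\,d\mu .\]
In particular, $E$ is semistable along $\theta$ if and only if it admits admissible metrics whose trace-free mean curvature tends to zero in $L^2(\mu)$.
\end{bigthm}

We call the $\lambda_i$ the \emph{slopes} of $E$ along $\theta$. We say that a closed positive current $S$ of bidimension $(p,p)$ is \emph{foliated} if there is an analytic set $Z\subsetneq X$, not charged by $S$, such that every point outside $Z$ has holomorphic coordinates $(z,\tau)\in B\times B'\subset\mathbb C^p\times\mathbb C^{n-p}$ in which $S=\int[B\times\{\tau\}]\,d\sigma(\tau)$ for some measure $\sigma$. Subvarieties are examples. So are closed positive currents which are directed by a singular holomorphic foliation and do not charge its singular set.

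\begin{bigthm}\label{thmC}
Let $(X,\om)$ be a compact Kähler manifold and let $S$ be a foliated current of bidimension $(p,p)$, with $p\ge2$. Let $\lambda_i$ be the slopes of a vector bundle $E$ of rank $r$ along $S\wedge\om^{p-1}$. Then $\Delta(E):=2rc_2(E)-(r-1)c_1(E)^2$ satisfies
\[\Delta(E)\cdot[\om]^{p-2}\cdot[S]\ \ge\ -\frac1{4\pi^2}\int_X\sum_{i<j}(\lambda_i-\lambda_j)^2\,\om^p\wedge S .\]
In particular, the left-hand side is non-negative if $E$ is semistable along $S\wedge\om^{p-1}$.
\end{bigthm}

Miyaoka's argument \cite{Miy87} then gives the following.

\begin{bigcor}\label{corD}
If $E$ is a nef vector bundle on a compact Kähler manifold, then $c_2(E)\cdot[S]\ge0$ for every foliated current $S$ of bidimension $(2,2)$.
\end{bigcor}

\noindent$\bullet$ {\bf Comparison with earlier work.}
When $\theta$ is a power of a Kähler form, Theorem~\ref{thmB} is the Atiyah-Bott formula, cf.\ \cite{Jac16} and the references therein. The usual proofs rely on Rellich's theorem, which fails for a general current. We use instead a convexity argument in the spirit of \cite{KM99,Xia21}. Linear analysis on positive currents was developed in \cite{BeS02,DNS12}.

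We only obtain approximate Hermite-Einstein metrics, and we leave open the existence of exact ones. Theorem~\ref{thmC} is false for general closed positive currents, cf.\ Remark~\ref{rem false}.

\section{Metrics and subbundles along a current}

We write $dd^c=i\partial\dbar$. The curvature $\Theta_h$ of a metric $h$ is normalized so that $\tr\Theta_h\in2\pi c_1(E)$.

\subsection{The energy space}

\begin{set}\label{setup}
Let $(U,\om)$ be a Hermitian manifold and let $\theta$ be a closed positive current of bidimension $(1,1)$ such that $\mu:=\om\wedge\theta$ has finite mass. Let $(E,h_0)$ be a Hermitian holomorphic bundle of rank $r$ whose curvature $\Theta_0$ is bounded with respect to $\om$.
\end{set}

The mean curvature $K_h$ of a smooth metric is defined by $\Theta_h\wedge\theta=K_h\,\mu$, and $K_0:=K_{h_0}$ is bounded. Adjoints, norms and the operator $\partial$ refer to $h_0$ unless stated otherwise, and $\|\cdot\|$ is the norm of $L^2(\mu)$. For $(0,1)$-forms with values in $\End E$ we set
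\[\langle a,a'\rangle\,\mu:=-i\tr(a\wedge a'^*)\wedge\theta ,\]
and we identify two forms whose difference has norm zero almost everywhere. The norm of a $(1,0)$-form is that of its adjoint.

Let $\cH$ be the completion of $C_c^\infty(U,\End E)$ for the norm $\|s\|+\|\partial s\|+\|\dbar s\|$. Since $\theta$ is closed, we have $\int\tr(\dbar s\wedge b)\wedge\theta=-\int\tr(s\,\dbar b)\wedge\theta$ for every test form $b$ of type $(1,0)$, and likewise for $\partial$. Hence $\cH$ embeds in $L^2(\mu)$. We use the same letter for the corresponding space of functions.

By composing with a smooth radial truncation, one sees that every $s\in\cH\cap L^\infty$ is a limit of \emph{uniformly bounded} test sections, in $\cH$ and almost everywhere. Consequently the Leibniz rule and the chain rule hold in $\cH\cap L^\infty$.

If $s$ is Hermitian with eigenvalues $x_i$, we write matrices in an orthonormal eigenbasis. Then $\ad s$ multiplies the $(i,j)$ entry by $x_i-x_j$. For a smooth function $f$ on $\mathbb R$ we have
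\[(\dbar f(s))_{ij}=f[x_i,x_j](\dbar s)_{ij},\qquad\text{where } f[x,y]:=\frac{f(x)-f(y)}{x-y},\quad f[x,x]:=f'(x).\]

\subsection{Donaldson's functional}\label{sec don}

Set
\[g(x):=\frac{e^x-1}{x},\qquad G(x):=\frac{e^x-1-x}{x^2}.\]
Let $h=h_0e^s$ with $s\in\cH\cap L^\infty$ Hermitian, and let $b_s:=e^{-s}\partial e^s$. The chain rule gives $i\tr(b_s\wedge\dbar\zeta)\wedge\theta=\langle\dbar\zeta,g(\ad s)\dbar s\rangle\mu$. We call $h$ \emph{admissible} if there is a bounded $h$-self-adjoint endomorphism $K_h$ such that
\begin{equation}\label{weak}
\int\tr(K_h\zeta)\,d\mu=\int\big(\tr(K_0\zeta)+\langle\dbar\zeta,g(\ad s)\dbar s\rangle\big)d\mu\qquad\text{for all }\zeta\in\cH .
\end{equation}
For $s\in C^\infty_c$ this agrees with the previous definition of $K_h$. Donaldson's functional is
\[M_\theta(h):=\int\tr(K_0s)\,d\mu+\cE_\theta(s),\qquad \cE_\theta(s):=\int\langle G(\ad s)\dbar s,\dbar s\rangle\,d\mu\ \ge0 .\]
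It does not depend on $\om$, and it is continuous along the bounded approximations described above.

For smooth $s$, consider the Bott-Chern form
\[\varrho(s):=\tr(s\Theta_0)+\int_0^1i\tr(b_{\tau s}\wedge\dbar s)\,d\tau .\]
It satisfies
\begin{equation}\label{BC}
M_\theta(h)=\int\varrho(s)\wedge\theta,\qquad \tr\Theta_h^2-\tr\Theta_0^2=-2\,dd^c\varrho(s).
\end{equation}
The variation formulas for $\varrho$ hold modulo $\partial$-exact and $\dbar$-exact forms \cite{Don85,Sim88}, so they only require $\theta$ to be closed. For smooth metrics equal to $h_0$ off a compact set, they read
\begin{equation}\label{var}
\frac d{dt}M_\theta(h_t)=\int\tr(K_{h_t}h_t^{-1}\dot h_t)\,d\mu,\qquad
\frac{d^2}{dt^2}M_\theta(he^{tv})=\int|\dbar v|^2_{he^{tv}}\,d\mu .
\end{equation}

Given two metrics $h$ and $h'=he^v$, the function $d(h,h'):=(\tr v^2)^{1/2}$ on $U$ is their distance in the symmetric space $\mathrm{GL}_r(\mathbb C)/\mathrm U(r)$. This space has non-positive curvature. Hence $d(h_0,\cdot)$ is convex along geodesics, $\frac12d(h_0,\cdot)^2$ is $1$-convex, and
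\begin{equation}\label{cat}
d(h_0e^s,h_0e^{s'})\ge|s-s'|,\qquad d(h_0e^{\tau s},h_0e^{\tau s'})\le\tau\, d(h_0e^s,h_0e^{s'})\quad(0\le\tau\le1).
\end{equation}

We will also use Alexandrov's inequality for mixed discriminants. In dimension $n$, let $\beta$ be a positive $(1,1)$-form and let $\Omega$ be a product of $n-2$ such forms. Then every complex $(1,1)$-form $\gamma$ satisfies
\begin{equation}\label{alex}
\gamma\wedge\overline\gamma\wedge\Omega\le\left|\frac{\gamma\wedge\beta\wedge\Omega}{\beta^2\wedge\Omega}\right|^2\beta^2\wedge\Omega .
\end{equation}

\subsection{Subbundles}\label{sec sub}

In this paragraph $U$ is compact.

\begin{defi}\label{def sub}
A $\theta$-subbundle of $E$ is a $\mu$-measurable family $F$ of subspaces whose orthogonal projection $P$ belongs to $\cH$ and satisfies $\dbar P=P\,\dbar P$. Its degree is $\deg_\theta F:=\int\big(\tr(K_0P)-|\dbar P|^2\big)d\mu$.
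\end{defi}

Differentiating $P^2=P$ shows that in this case $\dbar P=P(\dbar P)(1-P)$.

A Borel set $A$ is \emph{invariant} if $\mathbf 1_A\in\cH$, in which case $\dbar\mathbf 1_A=0$. These sets form a $\sigma$-algebra $\cI$, and a function is called invariant if it is $\cI$-measurable. By the chain rule, a bounded real function $f\in\cH$ with $\dbar f=0$ is invariant.

\begin{lem}\label{CW}
Let $h$ be an admissible metric, let $F$ be a $\theta$-subbundle and let $P_h$ be the $h$-orthogonal projection onto $F$. Then
\[\deg_\theta F=\int\big(\tr(K_hP_h)-|\dbar P_h|_h^2\big)d\mu .\]
In particular, the degree does not depend on $h_0$.
\end{lem}

\begin{proof}
Write $h=h_0e^s$. By the chain rule, $P_h=P+q$ with $q=Pq(1-P)\in\cH\cap L^\infty$. Differentiating $PP_h=P_h$ and $P_hP=P$ gives $P_h\dbar P_h=\dbar P_h$ and $(\dbar P_h)P_h=0$. Therefore $\tr([b_s,P_h]\wedge\dbar P_h)=\tr(b_s\wedge\dbar P_h)$. We also have
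\[|\dbar P_h|^2_h\,\mu=i\tr\big((\partial P_h+[b_s,P_h])\wedge\dbar P_h\big)\wedge\theta .\]
By \eqref{weak} with $\zeta=P_h$, the integral in the statement is thus equal to
\[\int\tr(K_0P_h)\,d\mu-\int i\tr(\partial P_h\wedge\dbar P_h)\wedge\theta .\]
Since $(1-P)(\partial q)P=0$, both $\tr(\partial q\wedge\dbar P_h)$ and $\tr(\dbar P\wedge\partial q)$ vanish. Stokes' formula extends to $\cH$ by density, and it gives
\[\int i\tr(\partial P\wedge\dbar q+\dbar P\wedge\partial q)\wedge\theta=-\int\tr(P[K_0,q])\,d\mu=\int\tr(K_0q)\,d\mu .\]
Hence the terms involving $q$ cancel, and what remains is $\deg_\theta F$.
\end{proof}

\section{The restriction theorem}

\subsection{Geometric setup}\label{geo}

Let $X$, $\cF$ and $T_i$ be as in Theorem~\ref{thmA}. Choose a resolution $\nu:Y\to X$ by a compact Kähler manifold $(Y,\om)$ such that $E:=\nu^*\cF/\mathrm{torsion}$ is locally free, and fix a smooth metric $h_0$ on $E$. Write $\nu^*T_i=\alpha_i+dd^c\phi_i$, where $\alpha_i$ is the pull-back of a Kähler form and $\phi_i$ is bounded. The forms $\alpha_i$ are semipositive, big and mutually comparable.

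We still denote by $\theta$ the Bedford-Taylor product of the $\nu^*T_i$ on $Y$. It charges no proper analytic subset \cite{BT82}. By a $\theta$-subbundle of $\cF$ we mean a $\theta$-subbundle of $E$. Saturated subsheaves of $\cF$ correspond bijectively to those of $E$, and their degrees are computed on $Y$.

For $0<t\le1$ set $\alpha_i^t:=\alpha_i+t\om$. By \cite{BK07}, each $\phi_i$ is the decreasing limit of smooth functions $\phi_i^l$ such that $\alpha_i^{t_l}+dd^c\phi_i^l>0$, where $t_l\to0$. The products of these forms converge weakly to $\theta$ by \cite{BT82}. Fix a number $B_0\ge\sup_{i,l}\|\phi_i^l\|_\infty$. Let $\cT$ be the set of all products
\[\vartheta=\beta_1\wedge\dots\wedge\beta_{n-1},\qquad \beta_i=\alpha_i^t+dd^c\vp_i>0,\quad\vp_i\in C^\infty(Y),\quad|\vp_i|\le B_0,\quad 0<t\le1 .\]
To such a product we associate the chain
\[\vartheta_k:=\beta_1\wedge\dots\wedge\beta_k\wedge\alpha^t_{k+1}\wedge\dots\wedge\alpha^t_{n-1}\in\cT,\qquad0\le k\le n-1 .\]
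Two consecutive terms can be written as
\begin{equation}\label{step}
\vartheta_{k-1}=\alpha\wedge\Omega,\qquad\vartheta_k=\beta\wedge\Omega,\qquad\text{with }\ \alpha=\alpha_k^t,\quad\beta=\alpha+dd^c\vp,\quad\vp=\vp_k .
\end{equation}

A probability measure is \emph{attached} to $\vartheta$ if it is proportional to $\om\wedge\vartheta$, or to $\gamma\wedge\vartheta$ for some Kähler form $\gamma=\alpha_i^t+dd^c\vp'$ with $|\vp'|\le B_0$. The normalizing constants are cohomological, and they are bounded above and below. The measure $\alpha\wedge\vartheta_k=\beta\wedge\vartheta_{k-1}$ gives a measure attached to both $\vartheta_k$ and $\vartheta_{k-1}$, which we call their \emph{common measure}.

Throughout this section, the constants $C$ do not depend on $\vartheta\in\cT$. We begin with the easy half of the theorem.

\begin{lem}\label{easy}
Let $\vartheta\in\cT$ or $\vartheta=\theta$. Every saturated subsheaf $\cG\subset E$ defines a $\vartheta$-subbundle of degree $2\pi c_1(\cG)\cdot[\vartheta]$. Its energy $\|\dbar P\|^2$ is bounded independently of $\vartheta$. Distinct subsheaves define distinct subbundles.
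\end{lem}

\begin{proof}
The sheaf $\cG$ is a subbundle off an analytic set $Z$ of codimension at least two. It extends to a subbundle on a modification of $Y$ which is isomorphic over $Y\setminus Z$. The form $\tr(P\Theta_0)-i\tr(\partial P\wedge\dbar P)$ is the curvature of the determinant of this extension. We integrate it against the product of the pulled-back currents, which does not charge the exceptional set. This gives the formula for the degree, and hence the bound on the energy.

It remains to see that $P\in\cH$. Let $w\le0$ be an $\om$-psh function which is smooth off $Z$ and tends to $-\infty$ along $Z$. Let $w_k$ be a regularized maximum of $w$ and $-k$. Then
\[\int i\partial w_k\wedge\dbar w_k\wedge\vartheta\le\int(-w_k)(\om+dd^cw_k)\wedge\vartheta\le Ck .\]
So there are cut-off functions $\xi_k=\xi(w/k)$, vanishing near $Z$ and tending to $1$ off $Z$, with $\|\dbar\xi_k\|^2\le C/k$. It follows that $\xi_kP\to P$ in $\cH$. The last assertion holds because $\vartheta$ charges no proper analytic subset.
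\end{proof}

\subsection{A uniform Poincaré inequality}

For a real Lipschitz function $f$, set $D_\vartheta(f):=\int i\partial f\wedge\dbar f\wedge\vartheta$. We write $m(f)$ for $\int f\,dm$.

\begin{prop}\label{poincare}
If $m$ and $m'$ are attached to $\vartheta\in\cT$, then
\[\int|f-m(f)|\,dm'\le C\,D_\vartheta(f)^{1/2}.\]
\end{prop}

\begin{proof}
We may assume that $f$ is smooth. We first reduce the statement to two estimates, which we then prove by induction along the chain $(\vartheta_k)$.

\medskip
\noindent{\bf Step 1. Reduction.}
It is enough to find one constant $c$ such that $\int|f-c|\,dm\le CD_\vartheta(f)^{1/2}$ for all attached measures $m$. For $f_1$ Lipschitz and $v$ smooth, Cauchy-Schwarz gives
\begin{equation}\label{CS}
\Big|\int f_1\,dd^cv\wedge\vartheta\Big|\le D_\vartheta(f_1)^{1/2}D_\vartheta(v)^{1/2}.
\end{equation}
If $\gamma=\alpha_i^t+dd^c\vp'$ is as above, then $D_\vartheta(\vp')=\int\vp'(\alpha_i^t-\gamma)\wedge\vartheta\le C$. The forms $\alpha_i^t$ are uniformly comparable. So by \eqref{CS} with $f_1=|f-c|$, the required bound for one measure $\gamma\wedge\vartheta$ implies it for all measures of this type. The measure $\om\wedge\vartheta$ is handled by \eqref{CS} as well, provided that (b) below holds. Hence it suffices to prove the following for a single $\gamma$.
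\begin{enumerate}[label=(\alph*)]
\item $\inf_c\int|f-c|\,\gamma\wedge\vartheta\le CD_\vartheta(f)^{1/2}$.
\item Let $v$ solve the elliptic equation $(\om+dd^cv)\wedge\vartheta=\kappa\,\gamma\wedge\vartheta$ with $\int v\,\gamma\wedge\vartheta=0$, where $\kappa\le C$ is the cohomological constant. Then $D_\vartheta(v)=\int v\,\om\wedge\vartheta$ is at most $C$.
\end{enumerate}

\medskip
\noindent{\bf Step 2. The case of $\vartheta_0$.}
By comparability we may replace $\vartheta_0$ with $\gamma^{n-1}$, where $\gamma=\alpha_1^t$. The densities $\gamma^n/\om^n$ are bounded above, and they are bounded below by $\alpha_1^n/\om^n$, which vanishes only on an analytic set. By \cite[Theorem~1.1]{GPSS22}, the Green functions of the metrics $\gamma$, normalized to have mean zero, are uniformly bounded below and uniformly bounded in $L^1$. This has two standard consequences, with uniform constants. The first is the Poincaré inequality, which gives (a). The second is that a quasi-psh function whose Laplacian is at least $-C$ exceeds its mean by at most a constant.

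Since $\alpha_1$ is big, there is a quasi-psh function $\psi\le0$ with $C\alpha_1+dd^c\psi\ge\om$. Then $dd^c(\psi+v)\wedge\gamma^{n-1}\ge-C\gamma^n$, so $v\le C-\psi$. As $\psi$ is integrable, (b) follows.

\medskip
\noindent{\bf Step 3. From $\vartheta_{k-1}$ to $\vartheta_k$.}
We use the notation \eqref{step} and take $\gamma=\beta$. Write $D:=D_{\vartheta_{k-1}}$ and $D':=D_{\vartheta_k}$, and let $m_c$ be the common measure.

To prove (a), define $\Delta'$ by $dd^cf\wedge\vartheta_k=(\Delta'f)\,\beta\wedge\vartheta_k$ and solve $f_1-\Delta'f_1=f$. Multiplying this equation by $\Delta'f_1$ and integrating, we find
\[D'(f_1)+\int(\Delta'f_1)^2\beta\wedge\vartheta_k\le D'(f).\]
The measure $(dd^cf_1)^2\wedge\Omega$ has total mass zero, and by \eqref{alex} it is at most $(\Delta'f_1)^2\beta\wedge\vartheta_k$. So its total variation is at most $2D'(f)$. Therefore
\[D(f_1)=D'(f_1)+\int\vp\,(dd^cf_1)^2\wedge\Omega\le(1+2B_0)D'(f).\]
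By induction, $\int|f_1-c|\,dm_c\le CD'(f)^{1/2}$ for some constant $c$. By \eqref{CS}, the same bound holds for the measure $\beta\wedge\vartheta_k$. Since $f_1-f=\Delta'f_1$, we obtain (a).

To prove (b), set $J_\vartheta:=\int v\,\om\wedge\vartheta-\frac12D_\vartheta(v)$, so that $J_{\vartheta_k}=\frac12D'(v)$. Integration by parts gives
\[J_{\vartheta_k}-J_{\vartheta_{k-1}}=\frac12\int\vp\,\big((\om+dd^cv)^2-\om^2\big)\wedge\Omega .\]
By \eqref{alex} we have $(\om+dd^cv)^2\wedge\Omega\le\kappa^2\beta^2\wedge\Omega$, and the total mass of the left-hand side is cohomological. Hence $|J_{\vartheta_k}-J_{\vartheta_{k-1}}|\le C$. By induction,
\[J_{\vartheta_{k-1}}\le C|m_c(v)|+CD(v)^{1/2}-\tfrac12D(v)\le C|m_c(v)|+C .\]
Finally, \eqref{CS} and the normalization of $v$ give $|m_c(v)|\le CD'(v)^{1/2}$. So $D'(v)\le CD'(v)^{1/2}+C$, which proves (b).
\end{proof}

We now apply this to the distance between two metrics. Fix $C_0$ such that $|K_0|\le C_0-1$ for all positive currents on $Y$. For $h=h_0e^s$, set
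\[Q_\vartheta(h):=M_\vartheta(h)+C_0\int|s|\,\om\wedge\vartheta\ \ge\ \cE_\vartheta(s)+\int|s|\,\om\wedge\vartheta .\]
This functional is convex along geodesics and vanishes at $h_0$. Hence
\begin{equation}\label{scale}
Q_\vartheta(h_0e^{\tau s})\le\tau\, Q_\vartheta(h_0e^s)\qquad(0\le\tau\le1).
\end{equation}

\begin{lem}\label{conc}
Let $m,m'$ be attached to $\vartheta\in\cT$. Let $h=h_0e^s$ and $h'=h_0e^{s'}$ with $s,s'\in\cH\cap L^\infty$. Then $f:=d(h,h')$ satisfies
\[\int|f-m(f)|\,dm'\le C\big(Q_\vartheta(h)+Q_\vartheta(h')\big)^{1/2}.\]
Moreover,
\begin{equation}\label{QM}
m(|s|)\le C\big(Q_\vartheta(h)+1\big),\qquad Q_\vartheta(h)\le2M_\vartheta(h)+C\,m(|s|)+C .
\end{equation}
\end{lem}

\begin{proof}
By approximation we may assume that both metrics are smooth. Let $h_\tau=he^{\tau v}$ be the geodesic from $h$ to $h'$. Since $f^2=\tr v^2$, we have $|\dbar f|\le|\dbar v|_{h_\tau}$ for every $\tau$. By \eqref{var},
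\[\tfrac14D_\vartheta(f)\le M_\vartheta(h)+M_\vartheta(h')-2M_\vartheta(h_{1/2}).\]
Convexity of the distance to $h_0$ gives $-2M_\vartheta(h_{1/2})\le C_0\int(|s|+|s'|)\,\om\wedge\vartheta$. So $D_\vartheta(f)\le4(Q_\vartheta(h)+Q_\vartheta(h'))$, and Proposition~\ref{poincare} gives the first assertion. Taking $h'=h_0$, we see that the means of $|s|$ for two attached measures differ by at most $CQ_\vartheta(h)^{1/2}$. This implies \eqref{QM}.
\end{proof}

\subsection{Changing one factor}

\begin{prop}\label{transfer}
There are constants $C,A_0\ge1$ with the following property. Let $A\ge A_0$ and $R\ge A^2$, and let $h$ be a smooth metric with $Q_{\vartheta_k}(h)\le R$, where $k\ge1$. Then there is a smooth metric $h'$ such that
\[Q_{\vartheta_k}(h')+Q_{\vartheta_{k-1}}(h')\le CR\qquad\text{and}\qquad m\big(d(h,h')\big)\le\frac{CR}A\]
for every measure $m$ attached to $\vartheta_k$.
\end{prop}

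\begin{proof}
We use the notation \eqref{step}. Set $\mu':=\beta\wedge\vartheta_k$ and define $K'_h$ by $\Theta_h\wedge\vartheta_k=K'_h\,\mu'$. Since $\vartheta_k$ is a smooth strictly positive form, $K'_h$ is the mean curvature of $h$ for some Hermitian metric on $Y$. Donaldson's heat flow
\[\tilde h_\tau^{-1}\partial_\tau\tilde h_\tau=-K'_{\tilde h_\tau},\qquad\tilde h_0=h,\]
exists for all time on any compact Hermitian manifold \cite{Don85,Zha05}. Let $k(\tau)$ be the norm of $K'_{\tilde h_\tau}$ in $L^2(\mu',\tilde h_\tau)$.

Consider a time $\tau\ge0$ such that $k>A$ on $[0,\tau)$, and set $L:=\int_0^\tau k\ge A\tau$. By \eqref{var},
\[M_{\vartheta_k}(\tilde h_\tau)=M_{\vartheta_k}(h)-\int_0^\tau k^2\le R-AL .\]
We also have $\int d(h,\tilde h_\tau)\,d\mu'\le CL$. Apply \eqref{QM} with $m$ proportional to $\mu'$, and use the triangle inequality. This gives
\[Q_{\vartheta_k}(\tilde h_\tau)\le CR-2AL+C_1L\]
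for a uniform constant $C_1$. We take $A_0:=\max(1,C_1)$. Then
\[Q_{\vartheta_k}(\tilde h_\tau)+AL\le CR .\]
In particular $\tau$ is bounded, so there is a first time at which $k\le A$. Let $h'=h_0e^{s'}$ be the metric at that time. We have $Q_{\vartheta_k}(h')\le CR$ and $\int d(h,h')\,d\mu'\le CR/A$. Since $\sqrt R\le R/A$, Lemma~\ref{conc} gives the distance estimate for the other attached measures.

It remains to bound $Q_{\vartheta_{k-1}}(h')$. Applying \eqref{alex} to the entries of $\Theta_{h'}$ in a unitary frame, we get
\[\tr\Theta_{h'}^2\wedge\Omega\le|K'_{h'}|^2_{h'}\,\mu' .\]
The total mass of the left-hand side is cohomological, so its total variation is at most $C+2A^2$. By \eqref{BC},
\[M_{\vartheta_{k-1}}(h')-M_{\vartheta_k}(h')=\frac12\int\vp\,\big(\tr\Theta_{h'}^2-\tr\Theta_0^2\big)\wedge\Omega\le CA^2\le CR .\]
The first inequality of \eqref{QM} for $\vartheta_k$ shows that the mean of $|s'|$ for the common measure is at most $CR$. The second inequality of \eqref{QM} for $\vartheta_{k-1}$ then gives $Q_{\vartheta_{k-1}}(h')\le CR$.
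\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

By Lemma~\ref{easy}, we only have to show that a $\theta$-subbundle $F$ comes from a subsheaf. Let $P$ be its projection and let $\mu=\om\wedge\theta$. We fix a large number $A$. In what follows, the constants $C$ may depend on $F$ but not on $A$, while the constants $C_A$ may depend on both.

\medskip
\noindent{\bf Step 1. A sequence of metrics.}
Since $\dbar P=P(\dbar P)(1-P)$, we have
\[\cE_\theta(-RP)=R^2G(-R)\|\dbar P\|^2\le R\|\dbar P\|^2 .\]
For each integer $R$, first approximate $P$ by a smooth Hermitian endomorphism $P_R$, with $|P_R|\le C$. Then approximate $\theta$ by some $\vartheta^R\in\cT$ whose parameter $t$ is at most $1/R$. For a fixed smooth metric, $Q$ is weakly continuous in the current. So we can arrange that
\[Q_{\vartheta^R}(h_0e^{-RP_R})\le CR\]
and that, as measures on the total space of $\End E$,
\begin{equation}\label{graph}
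(P_R)_*(\om\wedge\vartheta^R)\longrightarrow P_*\mu\quad\text{weakly as }R\to\infty .
\end{equation}

We apply Proposition~\ref{transfer} along the chain $(\vartheta^R_k)$, starting from $s_R^{n-1}:=-RP_R$. For $R\ge A^2$ this gives smooth endomorphisms $s_R^{n-2},\dots,s_R^0$ such that, for $1\le k\le n-1$,
\begin{equation}\label{chain1}
Q_{\vartheta^R_k}(h_0e^{s_R^k})+Q_{\vartheta^R_k}(h_0e^{s_R^{k-1}})+Q_{\vartheta^R_{k-1}}(h_0e^{s_R^{k-1}})\le CR
\end{equation}
and
\begin{equation}\label{chain2}
m_k\big(d(h_0e^{s_R^k},h_0e^{s_R^{k-1}})\big)\le CR/A .
\end{equation}
Here $m_k$ is the probability measure proportional to $\om\wedge\vartheta_k^R$.

\medskip
\noindent{\bf Step 2. A coherent filtration.}
Set $u_R:=s^0_R/R$. By Lemma~\ref{conc}, the means $m_0(|u_R|)$ are bounded and $|u_R|-m_0(|u_R|)$ tends to zero in $L^1(m_0)$. Let $\chi$ be a bounded, smooth, non-decreasing, $1$-Lipschitz function which is the identity on a large enough interval. Then $u'_R:=\chi(u_R)$ satisfies $m_0(|u_R-u'_R|)\to0$. The function $x^2G(x)$ increases with $|x|$ on each half-line, so $\cE(Ru'_R)\le\cE(Ru_R)\le CR$ for the form $\vartheta_0^R$. In other words,
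\begin{equation}\label{GR}
\int\langle G_R(\ad u'_R)\dbar u'_R,\dbar u'_R\rangle\,\om\wedge\vartheta^R_0\le C,\qquad G_R(x):=RG(Rx)=\int_0^R\Big(1-\frac\tau R\Big)e^{\tau x}d\tau .
\end{equation}
The positive functions $G_R$ increase with $R$, and $G_R(x)\to+\infty$ for $x\ge0$.

Let $X^\circ\subset X$ be the locus where $\cF$ is locally free and over which $\nu$ is an isomorphism. It is connected, and its complement has codimension at least two. We view it as a subset of $Y$. The forms $\vartheta_0^R$ dominate $\alpha_1\wedge\dots\wedge\alpha_{n-1}$, which is strictly positive on $X^\circ$. So $(u'_R)$ is bounded in $W^{1,2}_{\rm loc}(X^\circ)$. Along a subsequence, it converges weakly and almost everywhere to a bounded Hermitian endomorphism $u$.

In \eqref{GR}, replace $G_R$ by $G_{R_0}$ for a fixed $R_0$, pass to the limit by lower semicontinuity, and let $R_0\to\infty$. Denoting by $x_i$ the eigenvalues of $u$, we obtain
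\[(\dbar u)_{ij}=0\qquad\text{whenever }x_i\ge x_j .\]
So the functions $\tr u^k$ are constant, and hence so are the $x_i$. For every $c$, the spectral projection $P'$ of $u$ associated with $(-\infty,c)$ is in $W^{1,2}_{\rm loc}$ and satisfies $\dbar P'=P'\dbar P'$. By \cite[\textsection7]{UY86}, see also \cite{Pop05}, such a projection is almost everywhere the projection onto a coherent subsheaf of $\cF|_{X^\circ}$.

This subsheaf extends to $X$. Indeed, after a local embedding $\cF\hookrightarrow\mathcal O_X^{N}$ it is given by a meromorphic map to a Grassmannian, and meromorphic functions on a normal space extend across analytic sets of codimension two. Thus the increasing spectral filtration of $u$ is a filtration by saturated subsheaves of $E$. In particular, $u$ is smooth off a proper analytic set $Z\subset Y$.

For $\rho\ge1$ set $g_\rho:=h_0e^{\rho u}$. We have $\rho^2G(\rho x)\le\rho/|x|$ for $x<0$. So Lemma~\ref{easy} gives
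\begin{equation}\label{grho}
Q_\vartheta(g_\rho)\le C_A\,\rho\qquad\text{for all }\vartheta\in\cT .
\end{equation}

\medskip
\noindent{\bf Step 3. Going back along the chain.}
Fix $\rho\ge1$. For $R\ge\rho$ in our subsequence, set
\[h^k:=h_0e^{(\rho/R)s_R^k},\qquad f_k:=d(h^k,g_\rho).\]
By \eqref{scale} and \eqref{cat}, the estimates \eqref{chain1} and \eqref{chain2} hold for the metrics $h^k$ with $R$ replaced by $\rho$.

We have $m_0\le C\om^n$ and $f_0\le\rho|u_R-u'_R|+d(h_0e^{\rho u'_R},g_\rho)$. Hence $m_0(f_0)\to0$ as $R\to\infty$. Next, we apply Lemma~\ref{conc} to $f_{k-1}$ twice, for $\vartheta^R_{k-1}$ and for $\vartheta^R_k$, and compare both means with the mean for the common measure. Using \eqref{grho}, we get $m_k(f_{k-1})\le m_{k-1}(f_{k-1})+C_A\sqrt\rho$. The triangle inequality then gives
\[m_k(f_k)\le m_{k-1}(f_{k-1})+C_A\sqrt\rho+C\rho/A .\]
We sum over $k$ and apply Lemma~\ref{conc} once more, to $f_{n-1}$. For some $C_2$ independent of $A$, we find
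\[\int\Big(d(h_0e^{-\rho P_R},g_\rho)-\frac{C_2\rho}A\Big)_+\om\wedge\vartheta^R\le C_A\sqrt\rho+o(1)\qquad\text{as }R\to\infty .\]

View the integrand as a function of the value of $P_R$, and extend it by zero over $Z$. It is then lower semicontinuous on the bundle of Hermitian endomorphisms. By \eqref{graph}, and since $\mu(Z)=0$,
\[\int\Big(\frac1\rho\,d(h_0e^{-\rho P},h_0e^{\rho u})-\frac{C_2}A\Big)_+d\mu\le\frac{C_A}{\sqrt\rho}.\]
We now take $A>2C_2$. Fatou's lemma gives
\begin{equation}\label{half}
\liminf_{\rho\to\infty}\frac1\rho\,d(h_0e^{-\rho P},h_0e^{\rho u})<\frac12\qquad\mu\text{-almost everywhere}.
\end{equation}

\medskip
\noindent{\bf Step 4. End of the proof.}
Take a point where \eqref{half} holds and a non-zero vector $e$ in the fiber of $E$. Consider the limits
\[a(e):=\lim_{\rho\to\infty}\frac1\rho\log|e|^2_{h_0e^{-\rho P}},\qquad a'(e):=\lim_{\rho\to\infty}\frac1\rho\log|e|^2_{h_0e^{\rho u}} .\]
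The first one is $-1$ if $e\in F$, and $0$ otherwise. The second one is the largest eigenvalue of $u$ along which $e$ has a non-zero component. For any two metrics we have $\big|\log(|e|_h^2/|e|^2_{h'})\big|\le d(h,h')$, so $|a(e)-a'(e)|<\frac12$. Hence $e\in F$ if and only if $a'(e)<-\frac12$.

Thus $F$ coincides $\mu$-almost everywhere with the spectral subspace of $u$ associated with $(-\infty,-\frac12)$. By Step~2 this is a saturated subsheaf, and Theorem~\ref{thmA} is proved.\qed

\section{Hermite-Einstein metrics along a current}

\subsection{The perturbed equation}

We work in Setup~\ref{setup}, where $U$ need not be compact. For $\ep>0$ and Hermitian $s\in C^\infty_c(U,\End E)$, set
\[M_\ep(s):=M_\theta(h_0e^s)+\frac\ep2\|s\|^2,\qquad I(\ep):=\inf_s M_\ep(s).\]
We have $-\|K_0\|^2/(2\ep)\le I(\ep)\le0$.

\begin{prop}\label{exist}
All minimizing sequences for $M_\ep$ converge in $L^2(\mu)$ to the same limit $s_\ep$, and the following hold.
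\begin{enumerate}[label=$(\roman*)$]
\item There is a minimizing sequence bounded by $1+\|K_0\|_\infty/\ep$, and $s_\ep\in\cH\cap L^\infty$.
\item The metric $h_\ep:=h_0e^{s_\ep}$ is admissible, and $K_{h_\ep}=-\ep s_\ep$.
\item As $\ep\to0$, $K_{h_\ep}$ converges in $L^2(\mu)$ to some endomorphism $u$. Moreover,
\[\|\ep s_\ep\|^2\le-2\ep I(\ep)\qquad\text{and}\qquad -2\ep I(\ep)\longrightarrow\|u\|^2 .\]
\end{enumerate}
\end{prop}

\begin{proof}
Join $h_0e^s$ to $h_0e^{s'}$ by a geodesic. By \eqref{var} and \eqref{cat}, we have for $0<\tau<1$
\[I(\ep)\le(1-\tau)M_\ep(s)+\tau M_\ep(s')-\frac\ep2\tau(1-\tau)\|s-s'\|^2 .\]
So minimizing sequences are Cauchy and have a common limit $s_\ep$. If $s$ runs through such a sequence and then $\tau\to0$, we get
\begin{equation}\label{strong}
M_\ep(s')\ge I(\ep)+\frac\ep2\|s'-s_\ep\|^2 .
\end{equation}

\noindent{\bf Proof of $(i)$.}
Set $R_0:=\|K_0\|_\infty/\ep$. Let $\chi\ge0$ be a smooth non-decreasing function on $\mathbb R$ whose zero set is $(-\infty,R_0^2]$. We deform $s$ by the pointwise equation $\dot s=-\chi(|s|^2)s$. By \eqref{var} and \eqref{weak},
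\[-\frac d{dt}M_\ep(s)=\int\Big(\chi\tr\big((K_0+\ep s)s\big)+\chi\,\langle\dbar s,g(\ad s)\dbar s\rangle+\tfrac12\chi'\,\big|\dbar|s|^2\big|^2\Big)d\mu\ \ge0 .\]
After a finite time we have $|s|\le R_0+1$. This produces a bounded minimizing sequence $(s_j)$. Since $G$ is positive, this sequence is bounded in $\cH$, so it converges weakly in $\cH$ to $s_\ep$.

\medskip
\noindent{\bf Proof of $(ii)$.}
Fix $\zeta\in C_c^\infty(U,\End E)$. For small $t$, define $s_{j,t}$ by $e^{s_{j,t}}=(1+t\zeta)^*e^{s_j}(1+t\zeta)$. The integrand of $M_\ep(s_{j,t})$ is smooth in $(t,s_j)$ and at most quadratic in $\dbar s_j$. So the second derivative of $t\mapsto M_\ep(s_{j,t})$ is bounded independently of $j$. As the sequence is minimizing, the first derivative at $t=0$ tends to zero. By \eqref{var}, this derivative equals
\[2\operatorname{Re}\int\Big(\tr\big((K_0+\ep s_j)\zeta\big)+\langle\dbar\zeta,g(\ad s_j)\dbar s_j\rangle\Big)d\mu .\]
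We pass to the limit, and we do the same with $i\zeta$. This gives \eqref{weak} with $K_{h_\ep}=-\ep s_\ep$.

\medskip
\noindent{\bf Proof of $(iii)$.}
The stated inequality is \eqref{strong} with $s'=0$. Now let $\delta<\ep$. Convexity along rays gives $M_\ep(\frac\delta\ep s)\le\frac\delta\ep M_\delta(s)$. We apply this to a minimizing sequence for $M_\delta$ and use \eqref{strong}. The result is
\[\delta I(\delta)-\ep I(\ep)\ge\frac12\|\delta s_\delta-\ep s_\ep\|^2 .\]
So $\ep I(\ep)$ increases to a limit $\ell\le0$ as $\ep$ decreases to $0$, and $-\ep s_\ep$ converges to some $u$ with $\|u\|^2\le-2\ell$.

We also have $I(\ep)\le I(\delta)+\frac12(\ep-\delta)\|s_\delta\|^2$. Take $\delta=q\ep$ with $q<1$ fixed, multiply by $\ep$ and let $\ep\to0$. This gives $-2\ell\le\|u\|^2/q$, and we let $q\to1$.
\end{proof}

\begin{rem}\label{tracefree}
Let $s^\circ$ denote the trace-free part of $s$. We have $M_\ep(s)=M_\ep(s^\circ)+M_\ep(s-s^\circ)$. Let $I^\circ(\ep)$ be the infimum of $M_\ep$ over trace-free sections. The corresponding minimizing sequences therefore converge to $s_\ep^\circ$. The metrics with determinant $\det h_0$ form a totally geodesic subspace, so the proofs of $(i)$ and $(iii)$ apply to $I^\circ$, $s_\ep^\circ$ and $u^\circ$. Testing \eqref{weak} separately on scalar and on trace-free sections shows that $h_0e^{s_\ep^\circ}$ is admissible, with trace-free mean curvature $-\ep s_\ep^\circ$.
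\end{rem}

\subsection{Proof of Theorem~\ref{thmB}}\label{proofB}

Here $U=X$ is compact. Set $u_\ep:=K_{h_\ep}=-\ep s_\ep$, which is uniformly bounded for $\ep\le1$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $u=\lim u_\ep$.

By Lemma~\ref{CW}, if an admissible metric has a mean curvature with eigenvalues $\kappa_1\ge\dots\ge\kappa_r$, then
\begin{equation}\label{upper}
\deg_\theta F\le\int(\kappa_1+\dots+\kappa_{\rk F})\,d\mu .
\end{equation}
Applying this to $h_\ep$ and letting $\ep\to0$ proves $(i)$.

For $(ii)$, let $f$ be smooth and non-decreasing, and take $\zeta=f(u_\ep)$ in \eqref{weak}. Denoting by $x_i$ the eigenvalues of $u_\ep$, we get
\[\int\sum_{i,j}W_\ep(x_i-x_j)f[x_i,x_j]\,|(\dbar u_\ep)_{ij}|^2d\mu=\int\tr\big((K_0-u_\ep)f(u_\ep)\big)d\mu ,\]
where $W_\ep(x):=\int_0^{1/\ep}e^{-\tau x}d\tau$. As $\ep$ decreases to zero, $W_\ep(x)$ increases to $1/x$ for $x>0$ and to $+\infty$ for $x\le0$.

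The choice $f(x)=x$ shows that $(u_\ep)$ is bounded in $\cH$, so $u\in\cH$. Now replace $W_\ep$ by $W_\delta$ for a fixed $\delta$, pass to the limit by lower semicontinuity, and let $\delta\to0$. We find that $(\dbar u)_{ij}=0$ whenever $\lambda_i\le\lambda_j$, and that
\begin{equation}\label{lim}
\int\sum_{\lambda_i>\lambda_j}\frac{f[\lambda_i,\lambda_j]}{\lambda_i-\lambda_j}|(\dbar u)_{ij}|^2d\mu\le\int\tr\big((K_0-u)f(u)\big)d\mu .
\end{equation}
In particular $\dbar\tr u^k=0$ for all $k$, so the $\lambda_i$ are invariant.

If $0\le f\le1$, the left-hand side of \eqref{lim} is at least $\|\dbar f(u)\|^2$. Let $f$ converge pointwise to $\mathbf 1_{(c,\infty)}$. Then $P_c:=\mathbf 1_{(c,\infty)}(u)$ belongs to $\cH$, and $(\dbar P_c)_{ij}$ vanishes unless $\lambda_i>c\ge\lambda_j$. So $P_c$ defines a $\theta$-subbundle $F_c$, and \eqref{lim} gives $\deg_\theta F_c\ge\int\tr(uP_c)\,d\mu$. Together with $(i)$, this proves $(ii)$.

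For $A\in\cI$, the projections $\mathbf 1_AP_c$ and $\mathbf 1_{X\setminus A}P_c$ define $\theta$-subbundles whose degrees add up to $\deg_\theta F_c$. So equality holds in $(i)$ for both of them. Hence any other system $(\lambda'_i)$ satisfying $(i)$ has
\[\lambda_1+\dots+\lambda_k\le\lambda'_1+\dots+\lambda'_k\qquad\text{wherever }\lambda_k>\lambda_{k+1}\text{ or }k=r .\]
Partial sums are concave in $k$, so this holds for all $k$, and uniqueness follows by symmetry.

By \eqref{upper}, the same inequalities hold when $\lambda'_i$ is the conditional expectation of $\kappa_i$ with respect to $\cI$, with equality for $k=r$. Summation by parts gives $\int\sum\lambda_i\kappa_i\,d\mu\ge\int\sum\lambda_i^2\,d\mu$. By Cauchy-Schwarz, $\int|K_h|_h^2\,d\mu\ge\int\sum\lambda_i^2\,d\mu$, and the metrics $h_\ep$ approach this bound.

Finally, by $(i)$ and $(ii)$, $E$ is semistable if and only if $\lambda_1=\lambda_r$. In that case $K^\circ_{h_\ep}\to0$. Conversely, the rank of a $\theta$-subbundle is invariant, so $\int\rk(F)\tr K_h\,d\mu$ does not depend on $h$. Lemma~\ref{CW} then shows that $E$ is semistable as soon as $K_h^\circ$ can be made arbitrarily small.\qed

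\begin{rem}\label{tensor}
The argument above applies to any family of solutions of $K_{h_\ep}=-\ep s_\ep$ for which $\ep s_\ep$ is uniformly bounded and converges in $L^2$. Such families induce families of the same kind on tensor products and symmetric powers. Hence the slopes of $E\otimes E'$ are the sums $\lambda_i+\lambda'_j$, and the smallest slope of $\mathrm{Sym}^mE$ is $m\lambda_r$.
\end{rem}

\section{The Bogomolov-Gieseker inequality}

\subsection{Proof of Theorem~\ref{thmC}}

Let $Z$ be as in the definition of a foliated current, and set $U:=X\setminus Z$ and $\theta:=S\wedge\om^{p-1}$. The class $\Delta(E)$ is represented by $\Delta(h):=-\frac r{4\pi^2}\tr\big((\Theta_h^\circ)^2\big)$.

\medskip
\noindent{\bf Step 1. Complete metrics on $U$.}
Let $w\le-1$ be an $\om$-psh function which is smooth on $U$ and tends to $-\infty$ along $Z$. Set $\psi:=\log(-w)$. For $0<t\le\frac12$, consider
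\[\om_t:=\om-t\,dd^c\psi\ \ge\ (1-t)\om+t\,i\partial\psi\wedge\dbar\psi .\]
Both $d\psi$ and $dd^c\psi$ are bounded with respect to $\om_t$. So there are cut-off functions $\xi_k=\xi(\psi/k)\in C_c^\infty(U)$, increasing to $1$, with $\sup|dd^c\xi_k|_{\om_t}\to0$.

If we replace $w$ by a regularized maximum of $w$ and $-j$, we obtain Kähler forms on $X$ in the class $[\om]$. Letting $j\to\infty$, Fatou's lemma gives $\int_U\om_t^p\wedge S\le\int_X\om^p\wedge S$. Write $\om_t=(1-t)\om+\gamma_t$ with $\gamma_t\ge0$. Since $S$ does not charge $Z$, it follows that
\begin{equation}\label{mass}
\int_U\gamma_t^k\wedge\om^{p-k}\wedge S=O(t)\qquad(1\le k\le p).
\end{equation}

We apply Remark~\ref{tracefree} to $(U,\om_t)$ and the current $S\wedge\om_t^{p-1}$. Let $I_t^\circ(\ep)$ be the corresponding infimum and let $h=h_0e^s$ be the minimizer, so that $\tr s=0$. The curvature $\Theta_0$ is bounded with respect to $\om_t$, uniformly in $t$. Hence the minimizing sequence can be bounded by a constant $C_\ep$ independent of $t$.

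Its elements are smooth sections on $X$. By \eqref{mass} and the inequality $\om_t\ge(1-t)\om$, the functional for $\om_t$ is at least $(1-t)^pM_\ep-C_\ep t$ on them. Therefore
\begin{equation}\label{inf}
\liminf_{t\to0}I^\circ_t(\ep)\ge I^\circ(\ep),
\end{equation}
where $M_\ep$ and $I^\circ$ refer to $(X,\om,\theta)$.

\medskip
\noindent{\bf Step 2. Regularity along the plaques.}
We work in a chart where $S=\int[B\times\{\tau\}]\,d\sigma(\tau)$. By Fubini's theorem, $s$ is in $W^{1,2}_{\rm loc}$ on almost every plaque $B\times\{\tau\}$. In \eqref{weak} we may multiply $\zeta$ by any smooth function of $\tau$. So on almost every plaque, $h$ has bounded mean curvature in the weak sense, with trace-free part $-\ep s$.

We now use \cite[Proposition~1]{BS94}. It states that on a Kähler manifold, a metric of class $W^{1,2}$ is locally $C^{1,\alpha}$ if the metric, its inverse and its weak mean curvature are bounded. The estimates depend only on these bounds and on the geometry. By Schauder theory, $h$ is then smooth on almost every plaque, with locally uniform bounds.

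\medskip
\noindent{\bf Step 3. Integration by parts.}
On the plaques, \eqref{alex} gives
\[\Delta(h)\wedge\om_t^{p-2}\ge-\frac r{4\pi^2}|\ep s|^2\om_t^p .\]
Since $\det h=\det h_0$, formula \eqref{BC} gives $\Delta(h)-\Delta(h_0)=\frac r{2\pi^2}dd^c\varrho(s)$ there. The function $|\varrho(s)|_{\om_t}\le C_\ep(1+|\dbar s|^2)$ is integrable for $\om_t^p\wedge S$. Using a partition of unity and Stokes' formula on the plaques, we obtain
\[\int_U\xi_k\big(\Delta(h)-\Delta(h_0)\big)\wedge\om_t^{p-2}\wedge S=\frac r{2\pi^2}\int_Udd^c\xi_k\wedge\varrho(s)\wedge\om_t^{p-2}\wedge S ,\]
which tends to zero as $k\to\infty$. By Proposition~\ref{exist}~$(iii)$ and Remark~\ref{tracefree}, it follows that
\[\int_U\Delta(h_0)\wedge\om_t^{p-2}\wedge S\ge-\frac r{4\pi^2}\int_U|\ep s|^2\om_t^p\wedge S\ge\frac r{4\pi^2}\,2\ep I_t^\circ(\ep).\]

Let $t\to0$, using \eqref{mass} and \eqref{inf}, and then let $\ep\to0$. We find
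\[\Delta(E)\cdot[\om]^{p-2}\cdot[S]\ge-\frac r{4\pi^2}\|u^\circ\|^2 .\]
Since $r|u^\circ|^2=\sum_{i<j}(\lambda_i-\lambda_j)^2$, the theorem is proved.\qed

\begin{rem}\label{rem false}
The assumption that $S$ is foliated cannot be dropped. Let $X$ be the product of two projective surfaces. Let $L_1,L_2$ be the pull-backs of ample line bundles on the factors, with curvature forms $\om_1,\om_2$. Take $\om=\om_1+\om_2$, $S=\om_1^2+\om_2^2$ and $E=N\oplus N^{-1}$, where $N=L_1\otimes L_2^{-1}$. Then $(\om_1-\om_2)\wedge\om\wedge S=0$, so $E$ is semistable along $S\wedge\om$. However, $\Delta(E)\cdot[S]=-4c_1(N)^2\cdot[S]<0$.
\end{rem}

\subsection{Proof of Corollary~\ref{corD}}

Fix a Kähler form $\eta$ and $\delta>0$. Since $\det E$ is nef, we can choose $h_0$ such that $\om:=\tr\Theta_0+\delta\eta$ is a Kähler form. Let $\lambda_i$ be the slopes of $E$ along $\theta=S\wedge\om$. We have $\tr K_0\le1$, hence $\sum\lambda_i\le1$.

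We claim that $\lambda_r\ge0$. By \cite[Theorem~1.12]{DPS94}, for every $\ep>0$ and $m$ large, $\mathrm{Sym}^mE$ has a smooth metric whose curvature is at least $-m\ep\om$ in the sense of Griffiths. Its mean curvature is at least $-m\ep$. So by Lemma~\ref{CW}, every $\theta$-subbundle $F\subset\mathrm{Sym}^mE$ satisfies
\[\deg_\theta\mathrm{Sym}^mE-\deg_\theta F\ge-m\ep\int\operatorname{corank}(F)\,d\mu .\]
We apply this to the subbundles $F_c$ of $\mathrm{Sym}^mE$ with $c<-m\ep$, and find that all slopes of $\mathrm{Sym}^mE$ are at least $-m\ep$. By Remark~\ref{tensor}, $\lambda_r\ge-\ep$, which proves the claim.

It follows that $\sum_{i<j}(\lambda_i-\lambda_j)^2\le(r-1)(\sum\lambda_i)^2\le r-1$. Theorem~\ref{thmC} then gives
\[\Delta(E)\cdot[S]\ge-\frac{r-1}{4\pi^2}\,[\om]^2\cdot[S].\]
As $\delta\to0$, the right-hand side tends to $-(r-1)c_1(E)^2\cdot[S]$. Hence $c_2(E)\cdot[S]\ge0$.\qed

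\end{document}
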